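\documentclass[12pt,twoside]{amsart}
\usepackage{a4,amsmath,amssymb}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{proposition}[subsection]{Proposition}

\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\rk}{rk}
\newcommand{\pr}{{\rm pr}}
\newcommand{\inj}{{\rm inj}}
\newcommand{\sst}{{\rm ss}}
\newcommand{\RG}{R\Gamma}
\newcommand{\HH}{{\mathbf H}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
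\newcommand{\cO}{{\mathcal O}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\ot}{\otimes}
\renewcommand{\phi}{\varphi}

\title{Strange duality for holomorphic triples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove strange duality for the moduli spaces of $\alpha$-semistable
holomorphic triples on a complex curve of genus $g\ge2$. It holds for
$\alpha>g-1$, in all ranks and degrees and at every level, and it can fail for
$\alpha=g-1$. In particular, the theta functions of Hein and Truong span all
sections of their theta line bundles. We deduce a Verlinde formula for triples
and a determinantal description of the symbolic powers of the ideal of a curve
of large degree.
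\end{abstract}

\maketitle

\section{Introduction}
Throughout, $X$ is a smooth complex projective curve of genus $g\ge2$, and
$\lambda$ denotes the inverse of the determinant of cohomology. A vector bundle
$F$ defines a theta function on any moduli space of bundles $E$ with
$\chi(E\ot F)=0$. It vanishes where $E\ot F$ has cohomology. There are two
fundamental theorems about these functions. The first, due to Faltings
\cite{Fa}, says that they have no common zero. The second, strange duality, says
that they span all sections, and it describes the linear relations among them.

\begin{theorem}[Belkale \cite{Be} for general $X$, Marian and Oprea \cite{MO}]
Let $E^\circ$, $F^\circ$ be vector bundles with $\chi(E^\circ\ot F^\circ)=0$.
Let $U$ be the moduli space of semistable bundles $E$ with the rank and degree
of $E^\circ$, and $SU$ that of semistable bundles $F$ with the rank and
determinant of $F^\circ$. The theta divisor on $U\times SU$ induces an
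isomorphism
\[ H^0(SU,\lambda(E^\circ\ot F))^\vee\longrightarrow
H^0(U,\lambda(E\ot F^\circ)).\]
\end{theorem}

A holomorphic triple, in the sense of Bradlow and Garc\'ia-Prada \cite{BGP}, is
a map of vector bundles $T=(\phi:E_1\to E_0)$. If $E_i$ has rank $r_i$ and
degree $d_i$, semistability is defined by the slope
\[ \mu_\alpha(T)=\frac{d_0+d_1-2\alpha r_0}{r_0+r_1},\]
where $\alpha$ is a positive rational number. Hein and Truong extended the first
of the two theorems to triples. To $T$ and an exact sequence
$S=(0\to K\to F_1\to F_0\to0)$ they attach the sheaf
\[ T*S=\ker\big(E_1\ot F_0\oplus E_0\ot F_1\longrightarrow E_0\ot F_0\big).\]

\begin{theorem}[{\cite[Theorem 5.1]{HT}}]
A triple $T$ is $\alpha$-semistable if and only if $H^*(X,T*S)=0$ for some exact
sequence $S$ of nonzero vector bundles with $\rk K=\rk F_0$ and
$\mu(F_0)-\mu(K)=2\alpha$.
\end{theorem}

We extend the second. Let $M$ be the projective moduli space of
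$\alpha$-semistable triples with given ranks and degrees (see \cite{Sch}).
Dualizing a triple preserves semistability and exchanges the ranks, so we always
assume $1\le r_1\le r_0$. Fix a triple $T^\circ=(E_1^\circ\to E_0^\circ)$ of
this type and an exact sequence of vector bundles
$S^\circ=(K^\circ\to F_1^\circ\to F_0^\circ)$ with
\begin{equation}\label{type}
\begin{gathered}
\rk K^\circ=\rk F_0^\circ=k,\\
\mu(F_0^\circ)=g-1-\mu_\alpha(T^\circ),\qquad
\mu(K^\circ)=\mu(F_0^\circ)-2\alpha .
\end{gathered}
\end{equation}
The \emph{level} $k$ may be any positive integer for which the resulting degrees
are integers. Let $\cS$ be the stack of injective maps of vector bundles
$K\to F_1$ with the ranks and determinants of $K^\circ$ and $F_1^\circ$. It is
smooth and irreducible. The sequences of Hein and Truong form the dense open
part where $F_0=F_1/K$ is locally free. The complement of this part has
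codimension $k$, so it affects spaces of sections only for $k=1$.

Put $\Theta=\lambda(T*S^\circ)$ and $\Theta'=\lambda(T^\circ*S)$. The first is
the theta line bundle of \cite{HT} on $M$. The line bundle
$\Theta\boxtimes\Theta'$ on $M\times\cS$ has a section $\theta$ which vanishes
exactly where $T*S$ has cohomology.

\begin{theorem}\label{main}
Suppose that $\alpha>g-1$ and that $M$ is not empty. Then, at every level $k$,
the section $\theta$ induces an isomorphism
\[ H^0(\cS,\Theta')^\vee\longrightarrow H^0(M,\Theta).\]
In particular, $H^0(M,\Theta)$ is spanned by the theta functions
$\theta(\,\cdot\,,S)$, where $S$ runs through the exact sequences of vector
bundles with the ranks and determinants of $S^\circ$.
\end{theorem}

The conclusion can fail for $\alpha=g-1$, on every curve
(Proposition \ref{sharp}). The stability parameter of Bradlow, Garc\'ia-Prada
and Gothen \cite{BGPG} is $2\alpha$, so our threshold is their value $2g-2$. For
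arbitrary $\alpha$ we obtain a duality for the stack of all triples in place of
$M$ (Theorem \ref{stack}).

We give two applications. Theorem \ref{verlinde} is a closed formula for
$h^0(M,\Theta)$ at all levels $k>r_0-r_1$. The other comes from level one, where
$\cS$ is the stack of rank two pairs studied by Bertram \cite{Ber} and Thaddeus
\cite{Th}.

\begin{corollary}\label{dets}
Embed $X$ in projective space by a complete linear system of degree at least
$4g-2$, and let $0\le m<n$. The space of forms of degree $n$ which vanish to
order at least $m$ along $X$ is spanned by determinants of $n\times n$ matrices
of linear forms which have rank at most $n-m$ at every point of $X$.
\end{corollary}

Thaddeus computed the dimensions of these spaces. Determinantal equations for
$X$ and its secant varieties are the subject of \cite{EKS} and \cite{AP}. The
corollary concerns all symbolic powers of the ideal of $X$.

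Several ideas in the proof come from earlier work. The use of Quot schemes in
strange duality is due to Belkale \cite{Be} and to Marian and Oprea \cite{MO},
from whom we also take an auxiliary twist on the Jacobian. We remove this twist
using Popa's Fourier--Mukai formulation \cite{Po}. Strange duality with marked
points was proved by Oudompheng \cite{Ou}; we need a form in which the points
may collide. The local cohomology of strata is computed as in the work of
Teleman \cite{Te}, Teleman and Woodward \cite{TW}, and Halpern-Leistner
\cite{HL}. The analogue of Theorem \ref{main} for representations of quivers is
due to Derksen and Weyman \cite{DW}.

{\bf Plan of the article.}
Section \ref{S2} introduces the stacks of triples and of extensions. Section
\ref{S3} contains two vanishing lemmas. In Section \ref{S4} we use them to prove
a duality of complexes on $X^n$. Two copies of it, combined with Serre duality
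on $X^n$, give the duality for the stack of all triples in Section \ref{S5}.
That stack is in general singular and reducible. Section \ref{S6} shows that for
$\alpha>g-1$ we can nevertheless pass to $M$. Section \ref{S7} contains the
Verlinde formula, and Section \ref{S8} treats level one.

{\bf Notation.}
We write $\omega$ for the canonical bundle and $J$ for the Jacobian of $X$. The
stacks of vector bundles and of coherent sheaves of a given rank and degree are
$\Bun\subset\Coh$. Tensor products, duals and symmetric powers are derived. For
perfect complexes $E,F$ on $X\times Y$ we put
\[ \HH(E)=R\pr_{Y*}E,\qquad \HH(E,F)=\HH(E^\vee\ot F),\qquad
\lambda(E)=\det\HH(E)^{-1}.\]
A complex $C$ has \emph{amplitude} $[0,1]$ if it is locally a complex of vector
bundles $C^0\to C^1$. Then $\Tot C=\Spec\Sym C^\vee$ is locally the derived zero
locus of a section of $C^1$ on the total space of $C^0$. For flat families of
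sheaves, $\HH(E,F)$ has amplitude $[0,1]$, and
$\HH(E,F)^\vee[-1]=\HH(F,E\ot\omega)$. Objects marked with a circle are fixed,
and only their classes in $K(X)$ matter.

\section{Stacks of triples and of extensions}\label{S2}

\subsection{Cohomology}
Call a smooth stack \emph{exhaustible} if it is an increasing union of
quasi-compact open substacks whose complements have codimension tending to
infinity. Bounding Harder--Narasimhan polygons shows that $\Bun$ and $\Coh$ are
exhaustible. So are the fibres of their determinant maps in positive rank. The
property passes to products, and to stacks which are smooth and quasi-compact
over an exhaustible one.

On such a stack each cohomology group of a perfect complex of bounded amplitude
can be computed on one of the quasi-compact open substacks. Hence the K\"unneth
formula, the projection formula and base change hold for these complexes. We
also use constantly that a complex has no cohomology if a central
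$\mathbb G_m$ of automorphisms acts on it with nonzero weights.

\subsection{Determinants}
For complexes $E,F$ of rank zero we have
$\lambda(E\ot F)\cong\langle\det E,\det F\rangle^{-1}$, where
$\langle\ ,\ \rangle$ is Deligne's pairing \cite[\S7]{De}. In particular,
\begin{equation}\label{deligne}
\lambda(E\ot\kappa)\cong\langle\det E,\det\kappa\rangle^{-1}
\end{equation}
for any family $E$ and a fixed class $\kappa\in K(X)$ of rank zero. Recall that
$\langle A,\cO(x)\rangle=A_x$. Let $\cP=\langle\ ,\ \rangle^{-1}$ be the
Poincar\'e bundle on $J\times J$, and write
$\delta E=\det E\ot(\det E^\circ)^{-1}\in J$. Then
\begin{equation}\label{seesaw}
\lambda(E\ot F)\cong\lambda(E\ot F^\circ)\ot\lambda(E^\circ\ot F)\ot
\cP(\delta E,\delta F).
\end{equation}
To \emph{fix the determinant} means to pass to the fibre $\delta^{-1}(0)$.

\subsection{Triples}\label{triples}
For two triples of coherent sheaves let $\HH(T,T')$ be the fibre of
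\[\HH(E_1,E_1')\oplus\HH(E_0,E_0')\longrightarrow\HH(E_1,E_0').\]
It computes the groups $\Ext^i(T,T')$, and
\begin{equation}\label{ext2}
\Ext^2(T,T')=\Ext^1(\ker\phi,\coker\phi').
\end{equation}
The derived stack of triples is $\cT=\Tot\HH(E_1,E_0)$ over $\Bun\times\Bun$.
Its tangent complex is $\HH(T,T)[1]$. By (\ref{ext2}), the open substack
$\cT^\inj$ of injective triples is an ordinary smooth stack.

Let $\cE$ be the stack of extensions $0\to K\to F_1\to F_0\to0$ with $K$ locally
free and $F_0$ coherent. It is a vector bundle stack over $\Bun\times\Coh$,
hence smooth and irreducible. The direct image of its structure sheaf is
$\Sym\HH(K,F_0\ot\omega)$. The injective triples $K\to F_1$ form the open
substack where $F_1$ is torsion free.

The complement has codimension at least $\rk F_1$. Indeed, a point of $\cE$
together with a subsheaf $\cO_x\subset F_1$ is the same as an extension
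$K\to F_1'\to F_0'$ together with an extension of $F_0'$ by $\cO_x$. These data
form a stack of dimension $\dim\cE-\rk K-\rk F_0$. If $K$ and $F_0$ have
positive rank, the same holds with fixed determinants.

\subsection{The theta function}\label{thetafn}
For $T\in\cT$ and $S\in\cE$ the sheaf $T*S$ is the cokernel of
$E_1\ot K\to E_1\ot F_1\oplus E_0\ot K$. So for two injective triples it is
symmetric in $E_1\to E_0$ and $K\to F_1$. It sits in an exact sequence
\begin{equation}\label{ses}
0\to E_0\ot K\to T*S\to E_1\ot F_0\to0 .
\end{equation}
Therefore
\[\Theta=\lambda(E_1\ot F_0^\circ)\ot\lambda(E_0\ot K^\circ),\qquad
\Theta'=\lambda(E_1^\circ\ot F_0)\ot\lambda(E_0^\circ\ot K).\]
If the determinants are fixed on one side, (\ref{seesaw}) gives
$\lambda(T*S)\cong\Theta\boxtimes\Theta'$. When $\chi(T*S)=0$, we let $\theta$
be the canonical section of this line bundle.

\section{Two vanishing lemmas}\label{S3}

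\subsection{Four stratifications}\label{strata}
Let $G$ be a very general vector bundle. Generic smoothness of the maps
$\cT^\inj\to\Bun$, $T\mapsto E_0$, shows that $\Ext^1(I,G/I)=0$ for all
subsheaves $I\subset G$. So all Quot schemes of $G$ are smooth of the expected
dimension.

We use four stacks of the form $\Tot\HH(E_1,E_0)$. In each of them, every object
has a canonical filtration. We list its successive quotients $T_1,T_2,\dots$,
starting with the subobject, and the complexes
\[\cN=\bigoplus_{i<j}\HH(T_i,T_j)[1],\qquad
\cL=\bigoplus_{i<j}\HH(T_j,T_i)^\vee[-1].\]
In the list $A$ and $B$ are locally free and $\tau$ is torsion.
\begin{enumerate}
\item[(I)] Coherent sheaves, regarded as triples with $E_0=0$. The quotients are
$\tau$ and $B$, and
\[\cN=\HH(\tau,B)[1],\qquad\cL=\HH(\tau,B\ot\omega).\]
\item[(II)] Maps from a vector bundle to $G$. The quotients are $(A\to0)$ and
$(I\subset G)$, and
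\[\cN=\HH(A,G/I),\qquad\cL=\HH(A,I\ot\omega).\]
\item[(III)] Maps from $G$ to a coherent sheaf. The quotients are
$(G\twoheadrightarrow I)$, $(0\to\tau)$ and $(0\to B)$. With $R=\ker(G\to I)$,
\begin{align*}
\cN&=\HH(R,\tau\oplus B)\oplus\HH(\tau,B)[1],\\
\cL&=\HH(I,\tau\ot\omega)\oplus\HH(I\oplus\tau,B\ot\omega).
\end{align*}
\item[(IV)] Triples of vector bundles. The quotients are $(A\to0)$,
$(I\subset I')$ and $(0\to B)$, where $I'$ is the saturation of the image $I$.
With $\tau=I'/I$,
\begin{align*}
\cN&=\HH(A,\tau\oplus B)\oplus\HH(\tau,B)[1],\\
\cL&=\HH(A,I\ot\omega)\oplus\HH(I',B\ot\omega).
\end{align*}
\end{enumerate}
Fixing the ranks and degrees of these sheaves defines a locally closed
\emph{stratum} $\Sigma$, which represents the filtered objects. It is obtained
from the flattening stratifications for the cokernel and for its sheaf
${\mathcal E}xt^1(-,\cO)$; in (I) use the sheaf itself.

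Let $Z$ be the stack of the graded objects $(T_1,T_2,\dots)$. It is exhaustible.
We have $\Hom(T_i,T_j)=0$ for $i<j$, and $\Ext^2(T_j,T_i)=0$ for $i\le j$ by
(\ref{ext2}). Hence $\cN$ and $\cL$ have amplitude $[0,1]$, and
$\pi:\Sigma\to Z$ is a tower of vector bundle stacks. In particular $\Sigma$ is
smooth, and $R\pi_*\cO_\Sigma$ is filtered with associated graded object
$\Sym\cL$. The tangent complex of $\Sigma$ is the filtration preserving part of
$\HH(T,T)[1]$. So the normal complex $\cN_\Sigma$ is filtered with associated
graded object $\pi^*\cN$. We put $\rho=\rk\cN$.

All this remains true with fixed determinants in (I) if $B\ne0$, and in (IV) if
$A,B\ne0$, because the determinant map on $Z$ is then a smooth fibration.

We order the strata by the length of $\tau$ in (I), by $(\rk A,\deg A)$ in (II),
and by $(\rk B,\operatorname{length}\tau)$ in (III) and (IV). Pairs are ordered
lexicographically. These invariants take values in a well ordered set, since
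$\deg A$ is bounded below in (II). They are upper semicontinuous, and strata
with the same invariant are open and closed in their union. To see this in (III)
and (IV), consider a family of maps of vector bundles of constant generic rank.
The degrees of the cokernel of the map and of its transpose are upper
semicontinuous, and their sum is the length of $\tau$ up to a constant.

We allow an exhaustible stack $Y$ of parameters. Call a complex $V$
\emph{tautological} if it is built from the universal sheaves $E_i$ and from
perfect complexes on $X\times Y$ by tensor products, duals, symmetric powers,
determinants and the functor $\HH$. Its restriction to $\Sigma\times Y$ has a
finite filtration with associated graded object $\pi^*V_Z$, where $V_Z$ is
obtained by substituting $\bigoplus T_i$ for $T$. We write $H^p_\Sigma(V)$ for
the local cohomology along $\Sigma\times Y$.

\begin{lemma}[cf.\ \cite{HL}, \cite{TW}]\label{local}
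Let $V$ be tautological.
\begin{enumerate}
\item[(a)] If $V$ is a line bundle, then $H^p_\Sigma(V)=0$ for $p<\rho$.
\item[(b)] If the complexes
\begin{equation}\label{terms}
V_Z\ot\det\cN\ot\Sym^j(\cN\oplus\cL),\qquad j\ge0,
\end{equation}
have no cohomology on $Z\times Y$, then $H^*_\Sigma(V)=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $Z'\subset Z\times Y$ be quasi-compact and open, and let $\Sigma'$ be its
preimage in $\Sigma\times Y$. Near $\Sigma'$ we can represent $\HH(E_1,E_0)$ by
one complex $C^0\to C^1$. The structure sheaf of our derived stack is then the
Koszul complex of a section of $C^1$ on a smooth stack $W$, open in
$\Tot(C^0)\times Y$. We may assume that $\Sigma'$ is closed in $W$. Let $N$ be
its normal bundle and $c=\rk N$.

The sheaf $\mathcal H^c_{\Sigma'}(\cO_W)$ is filtered by the order of the pole,
with quotients $\Sym^aN\ot\det N$. The Koszul differential on
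$\mathcal H^c_{\Sigma'}(\cO_W)\ot\Lambda^b(C^1)^\vee$ lowers both $a$ and $b$ by
one. Filter the total complex by $j=a-b+\rk C^1$. Since
$\cN_\Sigma=[N\to C^1]$, the local cohomology complex of $V$ acquires an
exhaustive increasing filtration with quotients
\[ V\ot\det\cN_\Sigma\ot\Sym^j\cN_\Sigma\,[-\rho],\qquad j\ge0.\]
Passing to the limit over $Z'$ gives (a).

The direct images of these quotients under $\pi$ are filtered by summands of the
complexes (\ref{terms}), shifted by $\rho$. Let $\mathbb G_m$ act on the $T_i$
with strictly decreasing weights, and with weight zero on the piece containing
$G$ if there is one. It acts on $\cN$ and $\cL$ with negative weights. So only
finitely many of the summands contribute, and their number does not depend on
$Z'$. In a given range of degrees their cohomology on a large $Z'$ equals their
cohomology on $Z\times Y$, which is zero. Passing to the limit gives (b).
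\end{proof}

We apply the lemma by transfinite induction over the strata. Suppose that
$H^p_\Sigma(V)=0$ for $p\le p_0$ and all strata outside an initial segment. Then
restriction to the open union of that segment is an isomorphism on $H^p(V)$ for
$p<p_0$.

The second lemma says that there is no cohomology at negative level. For
semisimple groups this is deduced from theorems of Kumar and Mathieu in
\cite[Remark 1.14]{TW}. We give a direct proof, by the method of Demazure
\cite{Dem}.

\begin{lemma}\label{negative}
Let $A$ be the universal bundle on $\Bun$, of rank $a\ge2$. Let
$W,W_1,\dots,W_m$ be perfect complexes on $X\times Y$ with $\rk W<0$, and let
$P$ be a perfect complex on $\Pic(X)\times Y$. Then
\[\lambda(A\ot W)\ot{\det}^*P\ot\bigotimes_{s=1}^m\HH(A\ot W_s)\]
has zero direct image on $Y$.
\end{lemma}
\begin{proof}
We may assume that $Y$ is a connected affine variety. Fix $x\in X$ and pull back
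to the flag bundle which parametrizes the chains
\[A=A_0\subset A_1\subset\dots\subset A_a=A(x)\]
with quotients $\ell_i=A_i/A_{i-1}$ of length one. This does not change the
cohomology. Extend the chain by $A_{i+a}=A_i(x)$. For $i\in\mathbb Z/a$,
forgetting the $A_j$ with $j\equiv i$ is a $\PP^1$-bundle $p_i$. The map $\det$
factors through every $p_i$.

Define the level of a line bundle as the sum of its degrees on the fibres of the
$a$ maps $p_i$. The line bundles $\ell_i$ have level zero, and so do the
relative tangent bundles $T_{p_i}=\ell_i^{-1}\ot\ell_{i+1}$. The level of
$\lambda(A\ot W)$ is $\rk W$.

Put $V_j=\det^*P\ot\bigotimes_s\HH(A_j\ot W_s)$ for $j=0,1$. We show by
induction on $m$ that $H^*(L\ot V_0)=0$ for all line bundles $L$ of negative
level. The cone of $V_0\to V_1$ is filtered by complexes of the same form as
$V_0$ with fewer factors, twisted by powers of $\ell_1$. By induction,
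$H^*(L\ot V_0)=H^*(L\ot V_1)$.

Suppose that $p$ is the smallest degree in which one of these groups is nonzero
for some $L$ of negative level. This $L$ has negative degree on the fibres of
some $p_i$. One of $V_0,V_1$ is a pull back under $p_i$; call it $V$. Then
\[H^p(L\ot V)=H^{p-1}(p_i^*R^1p_{i*}L\ot V).\]
The bundle $p_i^*R^1p_{i*}L$ is filtered by line bundles $L\ot T_{p_i}^{\ot j}$,
which have the same level as $L$. So the right hand side vanishes, a
contradiction.
\end{proof}

\section{Duality with colliding marked points}\label{S4}

Let $E^\circ,F^\circ$ be classes of positive ranks $r,k$ with
$n=\chi(E^\circ\ot F^\circ)\ge0$. Let $\cB$ be the stack of \emph{vector
bundles} $E$ with the rank and degree of $E^\circ$. Let $\cC$ be the stack of
\emph{coherent sheaves} $F$ with the rank and degree of $F^\circ$. On
$\cB\times X^n$ and $\cC\times X^n$ we consider
\[\mathbb E=\lambda(E\ot F^\circ)\ot E^{\boxtimes n},\qquad
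\mathbb F=\lambda(E^\circ\ot F)\ot F^{\boxtimes n}.\]

If $C^0\to C^1$ represents $\HH(E\ot F)$, the maximal minors of the differential
form a section of $\lambda(E\ot F)\ot\Lambda^nC^0$. It is a cycle in
$\lambda(E\ot F)\ot\HH(E\ot F)^{\ot n}$. In this way we obtain a section
$\theta_n$ of $\lambda(E\ot F)\ot(E\ot F)^{\boxtimes n}$ on
$\cB\times\cC\times X^n$. It vanishes where $H^1(E\ot F)\ne0$. Elsewhere, for a
basis $s_1,\dots,s_n$ of $H^0(E\ot F)$, its value is
\begin{equation}\label{slater}
(s_1\wedge\dots\wedge s_n)^{-1}\ot\sum_{\sigma\in\mathfrak S_n}
\operatorname{sgn}(\sigma)\,s_{\sigma(1)}\boxtimes\dots\boxtimes s_{\sigma(n)}.
\end{equation}

\begin{proposition}\label{points}
Fix the determinant on exactly one of $\cB$ and $\cC$. Then the derived direct
images $\cV$ of $\mathbb E$ and $\cW$ of $\mathbb F$ on $X^n$ are perfect
complexes, and $\theta_n\in H^0(X^n,\cV\ot\cW)$ defines an isomorphism
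$\cW^\vee\to\cV$.
\end{proposition}
\begin{proof}
We let both determinants vary until the last step.

{\bf Step 1: A twist and a Quot scheme.}
For $\eta\in\Pic^{g-1}(X)$ let $\cM_\eta$ be the line bundle
$\xi\mapsto\lambda(\xi\ot\eta)$ on $J$, and put $\eta'=\omega\ot\eta^{-1}$. On
$J\times J$ the line bundle
\begin{equation}\label{twist}
\lambda(\xi\ot\xi'^{-1}\ot\eta)\cong
\cM_\eta(\xi)\ot\cM_{\eta'}(\xi')\ot\cP(\xi,\xi')^{-1}
\end{equation}
has a canonical section $\vartheta_\eta$. Put
\[\Lambda=\lambda(E\ot F^\circ)\ot\delta^*\cM_\eta,\qquad
\Lambda'=\lambda(E^\circ\ot F)\ot\delta^*\cM_{\eta'}.\]
Let $\cV_\eta$ and $\cW_\eta$ be the direct images of
$\Lambda\ot E^{\boxtimes n}$ and $\Lambda'\ot F^{\boxtimes n}$ on $X^n$. By
(\ref{seesaw}) and (\ref{twist}), $\theta_n\vartheta_\eta$ is a section of
$\cV_\eta\ot\cW_\eta$.

Let $G$ be a very general bundle with the rank and degree of
$E^{\circ\vee}\oplus F^\circ$, and let $\cQ$ be the Quot scheme of sequences
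\[0\to E^\vee\to G\to F\to0\]
with $E\in\cB$ and $F\in\cC$. It is smooth of dimension $n$ or empty, and its
tangent bundle is $\HH(E\ot F)$. The locus where $F$ has torsion is nowhere
dense in $\cQ$, since this is so when $G$ varies. We may also assume that the
line bundle
\[\zeta=\eta\ot\det F^\circ\ot(\det E^\circ)^{-1}\ot(\det G)^{-1}\]
of degree $g-1$ has no cohomology. In Steps 2 and 3 we let $\eta$ vary in the
open set $U\subset\Pic^{g-1}(X)$ where this holds.

On $\cQ$ we have $\delta E\ot(\delta F)^{-1}\ot\eta=\zeta$. So $\vartheta_\eta$
vanishes nowhere on $\cQ$, and
\begin{equation}\label{canonical}
\omega_\cQ=\lambda(E\ot F)\cong\Lambda\ot\Lambda'.
\end{equation}

{\bf Step 2: Maps to $G$.}
The scheme $\cQ$ is the open stratum of $\Tot\HH(E^\vee,G)$ for the
stratification (II). We claim that for every $m\ge0$ the direct image of
$\Lambda\ot E^{\boxtimes m}$ on $X^m\times U$ does not change when we restrict
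to $\cQ$. By Lemma \ref{local}(b), it suffices to show that for $A\ne0$ the
complexes (\ref{terms}) have zero direct image along the factor of $Z$ which
parametrizes $A$.

Put $A'=A^\vee$. The complexes (\ref{terms}) are summands of sums of complexes
\[\Lambda_Z\ot\det\cN\ot\bigotimes_{s=1}^p\HH(A'\ot W_s),\]
where the $W_s$ do not depend on $A$. Apart from $\delta^*\cM_\eta$, the line
bundle depends on $A$ through $\lambda(A'\ot(F^\circ-G/I))$. The class
$F^\circ-G/I$ has rank $-\rk A$. For $\rk A\ge2$ we conclude by Lemma
\ref{negative}.

Let $\rk A=1$, and fix $I$ and the parameters. As a function of $A$, the line
bundle $\Lambda_Z\ot\det\cN$ is $\lambda(A'\ot\kappa)$ with
\[\kappa=F^\circ-G/I+(\det I)^{-1}\ot(\det E^\circ)^{-1}\ot\eta .\]
This class has rank zero and determinant $\zeta$. By (\ref{deligne}), our
complex is the direct image along $X^p$ of
\[\langle A',\zeta(-x_1-\dots-x_p)\rangle^{-1}\ot
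(W_1\boxtimes\dots\boxtimes W_p).\]
The scalars act with nonzero weight unless $p=g-1$. If $p=g-1$, then
$\zeta(-\sum x_s)$ has degree zero, and it is never trivial because
$H^0(\zeta)=0$. So the first factor is a nontrivial, algebraically trivial line
bundle on the Picard variety. It has no cohomology, and the claim follows.

{\bf Step 3: Maps from $G$.}
The scheme $\cQ$ is also the open stratum of $\Tot\HH(G,F)$ for the
stratification (III). We make the same claim for
$\Lambda'\ot F^{\boxtimes m}$.

Suppose first that $B\ne0$. Apart from $\delta^*\cM_{\eta'}$, the line bundle
$\Lambda'_Z\ot\det\cN$ depends on $B$ through
$\lambda(B\ot(E^\circ-R^\vee+\tau^\vee))$. The class in brackets has rank
$-\rk B$. All other factors which involve $B$ have the form $\HH(B\ot W_s)$. For
$\rk B\ge2$ we apply Lemma \ref{negative}. For $\rk B=1$ the whole line bundle
is $\lambda(B\ot\kappa)$ with
\[\kappa=E^\circ-R^\vee+\tau^\vee+
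\det\tau\ot\det I\ot(\det F^\circ)^{-1}\ot\eta'.\]
This class has rank zero and determinant $\omega\ot\zeta^{-1}$. Since
$H^0(\omega\ot\zeta^{-1})=0$, the argument of Step 2 applies.

Now let $B=0$, and let $\tau$ have length $t>0$. The scalars of $\tau$ act on
$\Lambda'_Z\ot\det\cN$ with weight zero. They act with positive weight on every
other factor which involves $\tau$. So we only have to consider the line bundle.
Fix $I$ and let $D$ be the divisor of $\tau$. By (\ref{deligne}), the line bundle
is the pull back from $\Sym^tX$ of
\[\langle\det E^\circ\ot\det R,\cO(D)\rangle^{-1}\ot
\lambda\big(\det I\ot(\det F^\circ)^{-1}\ot\eta'(D)\big)
\cong\lambda(\omega\ot\zeta^{-1}(D)).\]
By Serre duality this is $\lambda(\zeta(-D))\cong\det H^0(\zeta|_D)$. Its
cohomology on $\Sym^tX$ is the part of $H^*(X,\zeta)^{\ot t}$ on which
$\mathfrak S_t$ acts by the sign, hence zero. Since $\Sym^tX$ is the good moduli
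space of the stack of sheaves of length $t$, the claim follows.

{\bf Step 4: Serre duality on $\cQ$.}
The scalars of $E$ act on $\Lambda\ot E^{\boxtimes m}\ot\Sym^j\HH(E^\vee,G)^\vee$
with weight $m-n-j$. By Step 2, the direct image of $\Lambda\ot E^{\boxtimes m}$
from $\cQ\times X^m$ to $X^m$ is therefore zero for $m<n$, and it is $\cV_\eta$
for $m=n$. Likewise, the direct image of $\Lambda'\ot F^{\boxtimes m}$ is zero
for $m<n$ and $\cW_\eta$ for $m=n$. In particular $\cV_\eta$ and $\cW_\eta$ are
perfect, also in the family over $U$.

Serre duality and (\ref{canonical}) give
\[\cV_\eta^\vee\cong R\pr_*\big(\Lambda'\ot(E^\vee[1])^{\boxtimes n}\big).\]
Apply the triangle $G\to F\to E^\vee[1]$ to each factor. The terms which contain
$G$ have fewer than $n$ factors $F$, so their direct images vanish. We obtain an
isomorphism
\begin{equation}\label{abstract}
\cV_\eta^\vee\cong\cW_\eta .
\end{equation}

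{\bf Step 5: The section $\theta_n\vartheta_\eta$ at a general point.}
Here we follow \cite{Be} and \cite{MO}. Choose a general point
$x=(x_1,\dots,x_n)\in X^n$ and general subspaces $H_i\subset G_{x_i}$ of
dimension $k$. Let $\Gamma\subset\cQ$ be the common zero scheme of the
determinants of the $n$ maps $E^\vee_{x_i}\to G_{x_i}/H_i$.

The locus where $F$ has torsion at exactly $s\ge1$ of the points $x_i$ has
dimension at most $n-1-s$. By Kleiman's theorem, applied to the Grassmannians at
the other $n-s$ points, it does not meet $\Gamma$. Kleiman's theorem also shows
that $\Gamma$ is finite and reduced, and that at each of its points
$\ell_i=E^\vee_{x_i}\cap H_i$ and $q_i=\coker(H_i\to F_{x_i})$ are lines.

Thus the tensor product of the $n$ complexes $(G_{x_i}/H_i)^\vee\to E_{x_i}$
resolves the sheaf $\bigotimes\ell_i^\vee$ on $\Gamma$. After twisting by
$\Lambda$, only the term with all $n$ factors $E_{x_i}$ has cohomology, by Step
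4. So the derived fibre of $\cV_\eta$ at $x$ is a vector space of dimension
$\#\Gamma$ in degree zero. By (\ref{abstract}) the same holds for $\cW_\eta$.

Each $y\in\Gamma$ defines a linear form on both fibres: evaluate at $y$ and
project to $\bigotimes\ell_i^\vee$ or to $\bigotimes q_i$. By (\ref{slater}),
the value of $\theta_n$ on the pair of forms given by $y$ and $y'$ is nonzero if
and only if
\[\Hom(E_y^\vee,F_{y'})\longrightarrow
\bigoplus_{i=1}^n\Hom(\ell_i(y),q_i(y'))\]
is bijective. For $y\ne y'$ the composite $E_y^\vee\to G\to F_{y'}$ is a nonzero
element of the kernel. For $y=y'$ the map consists of the differentials of the
equations of $\Gamma$, so it is bijective. Moreover $\vartheta_\eta$ does not
vanish on $\cQ$. Hence $\theta_n\vartheta_\eta$ yields an invertible diagonal
matrix, and it is nondegenerate at $x$.

{\bf Step 6: The section $\theta_n\vartheta_\eta$ at all points.}
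By (\ref{abstract}) we may regard $\theta_n\vartheta_\eta$ as an element $u$ of
the finite dimensional algebra
\[\End(\cW_\eta)\cong H^0(X^n,\cV_\eta\ot\cW_\eta)=
H^0\big(\cB\times\cC\times X^n,\Lambda\ot\Lambda'\ot(E\ot F)^{\boxtimes n}\big).\]
The sheaf on the right is flat over the integral stack $\cB\times\cC$, and it is
locally free over a dense open substack. So it is torsion free. Hence an
endomorphism of $\cW_\eta$ which vanishes on a nonempty open subset of $X^n$ is
zero. By Step 5, $u$ is invertible on such a subset. Therefore $u$ is not a zero
divisor, and so it is a unit. We have shown that $\theta_n\vartheta_\eta$ defines
an isomorphism $\cW_\eta^\vee\to\cV_\eta$ for every $\eta$.

{\bf Step 7: Removing the twist.}
Let $\mathbf V$ and $\mathbf W$ be the direct images of $\mathbb E$ and
$\mathbb F$ on $J\times X^n$. Up to line bundles, the family of the $\cV_\eta$
is the Fourier--Mukai transform of $\mathbf V$. As $G$ varies, the sets $U$
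cover $\Pic^{g-1}(X)$. So this transform is perfect by Step 4, and $\mathbf V$
is perfect by Mukai's theorem \cite{Mu}. The same holds for $\mathbf W$.

By (\ref{seesaw}), $\theta_n$ is a section of
$(\mathbf V\boxtimes\mathbf W)\ot\cP$ on $J\times J\times X^n$. It defines a map
\[f:\mathbf W^\vee\longrightarrow R\pr_{2*}(\pr_1^*\mathbf V\ot\cP).\]
Tensor $f$ with $\cM_{\eta'}^{-1}[g]$ and push forward to $X^n$. The source
becomes $\cW_\eta^\vee$. Multiplication by $\vartheta_\eta$ induces a map
\[R\pr_{1*}(\cP\ot\pr_2^*\cM_{\eta'}^{-1})[g]\longrightarrow
\cM_\eta\ot H^g(J,\cO).\]
This is an isomorphism, because on each fibre it is dual to
$H^0(\cO)\to H^0(\cO(D))$ for a theta divisor $D$. So the target becomes
$\cV_\eta$, and $f$ becomes the isomorphism of Step 6. Since this holds for all
$\eta$, the cone of $f$ vanishes by Mukai's theorem.

Restricting $f$ to $0\in J$ proves the proposition when $\det F$ is fixed. For
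fixed $\det E$, exchange $\mathbf V$ and $\mathbf W$ in this step.
\end{proof}

\section{Duality for the stack of all triples}\label{S5}

No stability parameter occurs in the next theorem, and the ranks of $K$ and
$F_0$ need not agree.

\begin{theorem}\label{stack}
Let $T^\circ$ be a triple with $1\le r_1\le r_0$, and let $S^\circ$ be an
extension with $K^\circ$ and $F_0^\circ$ of positive rank. Assume that
\[\chi(E_1^\circ\ot F_0^\circ)=-\chi(E_0^\circ\ot K^\circ)=n\ge0.\]
Fix both determinants on exactly one of the stacks $\cT$ and $\cE$. Then
$\RG(\cT,\Theta)$ is finite dimensional, and there is an isomorphism
\[\RG(\cT,\Theta)^\vee\cong\RG(\cE,\Theta')\]
which sends the evaluation at a point $T$ to $\theta(T,\,\cdot\,)$. In
particular $H^p(\cT,\Theta)=0$ for $p>0$.
\end{theorem}
\begin{proof}
Put $E'=E_0^\vee$ and $K'=K^\vee\ot\omega$. Then $\chi(E'\ot K')=n$ and
$\lambda(E_0\ot K)=\lambda(E'\ot K')$. The scalars of $E_1$ act on $\Theta$ with
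weight $-n$. Hence $\RG(\cT,\Theta)$ is the cohomology of
\[V=\Theta\ot\Sym^n\big(\HH(E_1\ot E'\ot\omega)[1]\big)\]
on $\Bun\times\Bun$.

This cohomology does not change if we let $E'$ vary in $\Coh$. To see this, use
the stratification (I) for $E'$, with $E_1$ as a parameter. Let $\tau$ have
length $t>0$. Its scalars act on $\Theta_Z\ot\det\cN$ with weight
$-(\rk K^\circ+r_0)t$, and on $\cN\oplus\cL$ with weight $-1$. The sheaf $\tau$
enters the symmetric power through exterior powers of the vector bundle
$\HH(E_1\ot\tau\ot\omega)$ of rank $r_1t$. These have weight at most $r_1t$.
Since $r_1\le r_0$, all weights in (\ref{terms}) are negative, and Lemma
\ref{local}(b) applies.

We now use Proposition \ref{points} twice. Let $\cV_1$ and $\cW_1$ be the
complexes on $X^n$ belonging to $E_1\in\Bun$ and $F_0\in\Coh$. Let $\cV_0$ and
$\cW_0$ be those belonging to $E'\in\Coh$ and $K'\in\Bun$. The K\"unneth formula
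gives
\[\RG(\cT,\Theta)=
\RG\big(X^n,\cV_1\ot\cV_0\ot\omega[1]^{\boxtimes n}\big)^{\mathfrak S_n}.\]
By \ref{triples} and the action of the scalars of $F_0$, the complex
$\RG(\cE,\Theta')$ is the cohomology of $\Theta'\ot\Sym^n\HH(F_0\ot K')$.
Therefore
\[\RG(\cE,\Theta')=\RG(X^n,\cW_1\ot\cW_0)^{\mathfrak S_n}.\]
The two sections $\theta_n$ are alternating. So their product is an equivariant
isomorphism $(\cV_1\ot\cV_0)^\vee\to\cW_1\ot\cW_0$. Since
$\omega[1]^{\boxtimes n}$ is the dualizing complex of $X^n$, Serre duality gives
the required isomorphism.

Regard a point $T$ as a pairing $\phi:E_1\ot E'\to\cO_X$. Evaluation at $T$
corresponds to the map $\cV_1\ot\cV_0\to\cO_{X^n}$ which restricts to
$(E_1,E')$ and applies $\phi^{\boxtimes n}$. We evaluate its image at an
extension $S$ with class $e\in\Ext^1(F_0,K)=H^0(F_0\ot K')^\vee$.

If $H^1(E_1\ot F_0)\ne0$ or $H^1(E'\ot K')\ne0$, we get zero, and also
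$\theta(T,S)=0$ by (\ref{ses}). Otherwise choose bases $s_i$ of
$H^0(E_1\ot F_0)$ and $s_j'$ of $H^0(E'\ot K')=H^1(E_0\ot K)^\vee$. By
(\ref{slater}) we get $n!$ times
\begin{equation}\label{matrix}
\det\big(e(\phi(s_i,s'_j))\big)_{i,j}.
\end{equation}
Up to sign, this is the determinant of the connecting homomorphism of
(\ref{ses}), which is $\theta(T,S)$. It remains to rescale the isomorphism by a
constant. The last assertion holds because $\RG(\cE,\Theta')$ lies in
nonnegative degrees.
\end{proof}

\section{From the stack to the moduli space}\label{S6}

We return to the situation (\ref{type}) of the introduction. Let
$Q=E_0^\circ-E_1^\circ\in K(X)$, and put
\[q=\rk Q=r_0-r_1,\qquad n=\chi(E_1^\circ\ot F_0^\circ),\qquad
n'=\chi(Q\ot K^\circ).\]
Theorem \ref{main} follows at once from the two propositions of this section.
In the first we regard either $T$ or $S$ as the triple, according to the sign of
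$k-q$.

\begin{proposition}\label{flags}
Let $\alpha>g-1$ and $n,n'\ge0$. Then $\theta$ induces a duality between the
finite dimensional spaces $H^0(\cT^\inj,\Theta)$ and $H^0(\cS,\Theta')$. If
$k>q$, then moreover $\RG(\cT,\Theta)=H^0(\cT^\inj,\Theta)$.
\end{proposition}
\begin{proof}
We use the stratification (IV). For a stratum with $A\ne0$ let $a$ and $b$ be
the ranks of $A$ and $B$, and let $t$ be the length of $\tau$. Then
\[\rho=\chi(A,B)+(a+b)t.\]

{\bf Case 1: $k>q$.}
We claim that every stratum of $\cT$ with $A\ne0$ satisfies $\rho\ge2$ or
$H^*_\Sigma(\Theta)=0$. Suppose that $H^*_\Sigma(\Theta)\ne0$. Then one of the
complexes (\ref{terms}) has cohomology.

The line bundle $\Theta_Z\ot\det\cN$ depends on $A$ through
$\lambda(A^\vee\ot W)$ with $\rk W=k-b$. By Lemma \ref{negative}, $a=1$ or
$b\le k$. Since $b=a+q$ and $q<k$, in both cases
\begin{equation}\label{ranks}
a\le b\le k .
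\end{equation}
The scalars of $A$ act on $\cN\oplus\cL$ with weights $\le0$, and those of $B$
with weights $\ge0$. So their weights on $\Theta_Z\ot\det\cN$ must be $\ge0$ and
$\le0$, respectively. This means
\[\chi(A\ot F_0^\circ)+\chi(A,B)+at\le0,\qquad
\chi(B\ot K^\circ)\ge\chi(A,B)+bt.\]
Put $y=\mu(B)-\mu(A)+1-g$ and $u=\mu(A)+\mu(K^\circ)+1-g$. Then
$\chi(A,B)=aby$, and the two inequalities become
\begin{align}
k(u+2\alpha)+by+t&\le0,\label{wA}\\
k(u+y+g-1)&\ge ay+t.\label{wB}
\end{align}
Eliminating $u$ and using $\alpha>g-1$, we find
\begin{equation}\label{key}
(k-a-b)\,y\ \ge\ k(2\alpha+1-g)+2t\ >\ k(g-1)+2t .
\end{equation}
If $y\ge0$, then $y>g-1\ge1$. Hence $\rho\ge aby>1$, as claimed.

Suppose that $y<0$. Then $0<a+b-k\le a\le k$ by (\ref{key}) and (\ref{ranks}).
So (\ref{key}) gives $-y>g-1+2t/a$. Therefore $\mu(A)-\mu(B)>t/b$. The numerical
class of $B\oplus\tau$ is that of $A+Q$, and we obtain
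\[\deg Q-q\mu(A)=\deg B+t-b\mu(A)<0 .\]
On the other hand, $n'\ge0$ says that $\deg Q-q\mu(A)\ge-qu$. Hence $u>0$, and
\[by+t=\deg Q-q\mu(A)-b(g-1)\ge-qu-b(g-1).\]
So the left hand side of (\ref{wA}) is at least $(k-q)u+2k\alpha-b(g-1)$, which
is positive. This contradiction proves the claim.

By the claim and Lemma \ref{local}(a), the restriction
$H^p(\cT,\Theta)\to H^p(\cT^\inj,\Theta)$ is an isomorphism for $p\le0$. Now
apply Theorem \ref{stack}, with the determinants fixed on $\cE$. It shows that
$\RG(\cT,\Theta)=H^0(\cT^\inj,\Theta)$, and that this space is dual to
$H^0(\cE,\Theta')$. The latter equals $H^0(\cS,\Theta')$, because the complement
of $\cS$ has codimension at least $2k$. The duality is the one induced by
$\theta$, since the evaluations at points span the dual of
$H^0(\cT^\inj,\Theta)$.

{\bf Case 2: $k\le q$.}
We use the symmetry of \ref{thetafn}. Let $\cT'$ be the stack of all triples
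$K\to F_1$ with fixed determinants. Its injective locus is $\cS$, and $\Theta'$
extends to it as $\lambda(K\ot Q)\ot\lambda(F_1\ot E_1^\circ)$.

Consider a stratum of $\cT'$ with $A\ne0$. Now $a\le k$, and the numerical class
of $B\oplus\tau$ is that of $A+F_0^\circ$. The number $2k(\alpha+1-g)$ is a
positive integer. Hence
\begin{align*}
\chi(A,B)+at&=ak\big(\mu(K^\circ)-\mu(A)+2\alpha+1-g\big)-a^2(g-1)\\
&\ge ak\big(\mu(K^\circ)-\mu(A)\big)+a .
\end{align*}
If $\mu(A)<\mu(K^\circ)$, this gives $\rho>1$. If $\mu(A)\ge\mu(K^\circ)$, then
\[\chi(A\ot Q)=aq\big(\mu(A)-\mu(K^\circ)\big)+\frac{an'}{k}\ge
ak\big(\mu(A)-\mu(K^\circ)\big).\]
So $\chi(A\ot Q)+\chi(A,B)+at>0$. The scalars of $A$ then act with negative
weights on all complexes (\ref{terms}), and $H^*_\Sigma(\Theta')=0$.

Thus $H^0(\cT',\Theta')=H^0(\cS,\Theta')$. We apply Theorem \ref{stack} to
$\cT'$ and the stack of extensions $E_1\to E_0\to E_0/E_1$. This is possible
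because $q\ge1$ and $n'\ge0$. The complement of $\cT^\inj$ in that stack has
codimension at least $r_0\ge2$, and we conclude as before.
\end{proof}

For a triple $T'$ of coherent sheaves put $w(T')=\chi(T'*S^\circ)$. If $T'$ has
positive rank $r_0'+r_1'$, then (\ref{type}) gives
\[w(T')=k(r_0'+r_1')\big(\mu_\alpha(T')-\mu_\alpha(T^\circ)\big).\]
So $w\le0$ on the subobjects of a semistable triple, and $w\ge0$ on its
quotients. The space $M$ is the good moduli space of the semistable locus
$\cT^\sst$. Since $w$ vanishes on the summands of a polystable triple, the
automorphisms of that triple act trivially on the fibre of $\Theta$. Hence
$\Theta$ descends to $M$ by \cite[Th\'eor\`eme 2.3]{DN}.

\begin{proposition}\label{moduli}
If $\alpha>g-1$ and $M$ is not empty, then $n,n'\ge0$ and
$H^0(M,\Theta)=H^0(\cT^\inj,\Theta)$.
\end{proposition}
\begin{proof}
Let $T$ be semistable. Let $A$ be a nonzero subsheaf of $\ker\phi$, and let $B$
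be a nonzero locally free quotient of $\coker\phi$. The inequalities
$w(A\to0)\le0\le w(0\to B)$ give
\[\mu(B)-\mu(A)\ge2\alpha>2g-2.\]
It follows that $\Hom(\coker\phi,\ker\phi\ot\omega)=0$. By (\ref{ext2}),
$\cT^\sst$ is an ordinary smooth stack; compare \cite{BGPG}. A stratum of type
(IV) with $A\ne0$ meets it in codimension $\rho\ge ab(2\alpha+1-g)>1$. Therefore
\[H^0(M,\Theta)=H^0(\cT^\sst\cap\cT^\inj,\Theta),\]
and there is an injective semistable triple. Its quotients $(E_1\to0)$ and
$(0\to E_0/E_1)$ show that $n,n'\ge0$.

It remains to show that a section $s\in H^0(M,\Theta)$ has no poles on the
smooth irreducible stack $\cT^\inj$. Let $T$ be a family of triples with
semistable generic fibre, over a discrete valuation ring with uniformizer
$\varpi$. Since $M$ is proper, after extending the ring there is a semistable
family $T'$ with the same generic fibre. The scalars act trivially on $\Theta$,
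so after rescaling we may assume $T\subset T'$. Put $C=T'/T$. The two lattices
in the generic fibre of $\Theta$ are related by
\begin{equation}\label{lattice}
\Theta(T')=\varpi^{e}\,\Theta(T),\qquad
e=\sum_{i\ge0}w(\varpi^iC/\varpi^{i+1}C).
\end{equation}
Each $\varpi^iC/\varpi^{i+1}C$ is a quotient of the special fibre of $T'$, so
$e\ge0$. Hence $s\in\Theta(T')\subset\Theta(T)$, as required.
\end{proof}

\section{The Verlinde formula for triples}\label{S7}

Take variables $x_1,\dots,x_{r_1}$, $y_1,\dots,y_{r_0}$ and $t$. Put
$\mathbf x=\prod x_i$, $\mathbf y=\prod y_j$, and
\[P_i=\frac{(-1)^{r_1-1}x_i^{k+r_1}}{\mathbf x\prod_j(1-tx_iy_j)},\qquad
P'_j=\frac{(-1)^{r_0-1}y_j^{k+r_0}}{\mathbf y\prod_i(1-tx_iy_j)}.\]
Let $H$ be the Jacobian determinant of $(\log P_i,\log P'_j)$ with respect to
$(\log x_i,\log y_j)$. For $t=0$ the equations $P_i=P'_j=1$ have finitely many
solutions in the torus, and $H\ne0$. So each solution extends uniquely to a
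solution in power series in $t$. Let $\Omega$ be the set of those solutions for
which at $t=0$ the $x_i$ are distinct and the $y_j$ are distinct, taken modulo
$\mathfrak S_{r_1}\times\mathfrak S_{r_0}$.

\begin{theorem}\label{verlinde}
Let $\alpha>g-1$, $M\ne\emptyset$ and $k>r_0-r_1$. Put
$n=\chi(E_1^\circ\ot F_0^\circ)$. Then $h^0(M,\Theta)$ is the coefficient of
$t^n$ in
\[\sum_{(x,y)\in\Omega}\mathbf x^{-\chi(F_0^\circ)}\,\mathbf y^{\chi(K^\circ)}
\left(\frac{H\cdot\prod_{i,j}(1-tx_iy_j)}
{\prod_{i\ne i'}(1-x_i/x_{i'})\prod_{j\ne j'}(1-y_j/y_{j'})}\right)^{g-1}.\]
\end{theorem}
\begin{proof}
Put $V=E_1\ot E_0^\vee$. By Propositions \ref{flags} and \ref{moduli},
\[h^0(M,\Theta)=\chi(\cT,\Theta)=
\chi\big(\Bun\times\Bun,\Theta\ot\Sym^n(\HH(V\ot\omega)[1])\big).\]
We may sum over all degrees of $E_1$ and $E_0$, because the scalars act with
nonzero weight on the other components. So we have an index on the stack of
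bundles $(E_1,E_0^\vee)$ for the group
$\mathrm{GL}_{r_1}\times\mathrm{GL}_{r_0}$. We use $x_i,y_j$ as coordinates on
its maximal torus.

We recall the index formula for even classes of Teleman and Woodward
\cite[\S2]{TW}. Write $W_X=\HH(W\ot\omega^{1/2})$ for a representation $W$, and
$D=\det((E_1\oplus E_0^\vee)_X)^{-1}$. Let $U$ and $W$ be power series in $t$
with coefficients in the rational representation ring, where $W$ has no constant
term. Identify them with their characters, and let $o\in X$. Then the index of
$D^k\ot\exp(W_X)\ot U_o$ is
\[\sum U\cdot(H/\Delta^2)^{g-1}.\]
Here $\Delta^2$ is the denominator in our statement. The sum runs over the
regular solutions, modulo the Weyl group, of the equations
\[(-1)^{r_1-1}x_i^{k+r_1}\,\mathbf x^{-1}\exp(-x_i\,\partial W/\partial x_i)=1\]
and their analogues for the $y_j$. The function $H$ is the logarithmic Jacobian
of the left hand sides.

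The index depends only on the class in rational topological $K$-theory. There we
have
\[\Theta=D^k\ot(\det E_{1,o})^{-\chi(F_0^\circ)}\ot
(\det E_{0,o}^\vee)^{\chi(K^\circ)}.\]
By Riemann--Roch the Adams operations satisfy
$\psi^p(V_X)=\frac1p(\psi^pV)_X$. Hence
\[\sum_nt^n\Sym^n(\HH(V\ot\omega)[1])=
\Lambda_{-t}(V_o)^{g-1}\ot\exp\Big(-\sum_{p\ge1}\frac{t^p}{p^2}(\psi^pV)_X\Big).\]
For $W=-\sum_{p,i,j}(tx_iy_j)^p/p^2$ we have
$\exp(-x_i\,\partial W/\partial x_i)=\prod_j(1-tx_iy_j)^{-1}$. This gives the
formula.
\end{proof}

\section{An example: level one}\label{S8}

In this section $k=1$, so $K^\circ$ and $F_0^\circ$ are line bundles. We first
show that the bound in Theorem \ref{main} cannot be improved.

\begin{proposition}\label{sharp}
Let $\alpha$ be an integer with $1\le\alpha\le g-1$, and let $r_0=r_1=1$,
$d_0=d_1=0$. Then the theta functions of level one do not span $H^0(M,\Theta)$.
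\end{proposition}
\begin{proof}
The semistable triples are the isomorphisms $E\to E$, so $M=J$. We have
$T*S=E\ot F_1$. Hence $\Theta$ is twice a principal polarization, and it is
globally generated. By (\ref{type}), $\deg K^\circ=g-1-\alpha\ge0$. So there is
an $E\in J$ with $H^0(E\ot K^\circ)\ne0$. As $K^\circ\subset F_1$ for all
$S\in\cS$, every theta function vanishes at $E$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{dets}]
Let $L$ be the line bundle which embeds $X$, and put $r=n-m$. We take
$K^\circ=\cO_X$ and $F_0^\circ=L\ot\omega^{-1}$, so that
$2\alpha=\deg F_0^\circ\ge2g$. We take $r_0=r_1=r$ and choose the degrees such
that $\chi(E_1\ot F_0^\circ)=n=-\chi(E_0)$.

Up to scalar automorphisms, $\cS$ is the stack of rank two bundles $F_1$ of
determinant $F_0^\circ$ with a nonzero section. The pairs whose section has no
zero are parametrized by $\Ext^1(F_0^\circ,\cO_X)=H^0(L)^\vee$. On this open
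part the sections of $\Theta'$ are the forms of degree $n$. The complement is an
irreducible divisor.

Let $\tilde\PP$ be the blow up along $X$ of the projective space of these
extensions. By \cite{Ber} and \cite[\S3]{Th}, it is an open part of the stack of
pairs, and it meets that divisor in the exceptional divisor $D$. Its universal
pair is an elementary modification of the universal extension. Over a point
$x\in X$ the extension has the quotient triple $(\cO_X\to\cO_X(x))$, and one
takes the kernel of this quotient along $D$.

We apply (\ref{lattice}) with the roles of $T$ and $S$ exchanged. The exponent
is $\chi(E_1(x))+\chi(Q)=r-n=-m$. So $\Theta'$ restricts to $\cO(n)(-mD)$ on
$\tilde\PP$. Hence $H^0(\cS,\Theta')$ is the space of forms of degree $n$ which
vanish to order at least $m$ along $X$.

Since $\chi(F_1)\ge2$, the stack $\cS$ is covered by the projective spaces
$\PP H^0(F_1)$ of positive dimension. On them $\Theta'$ has degree
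$n'=d_0-d_1$. If $n'<0$, then $H^0(\cS,\Theta')=0$ and there is nothing to
prove. If $n'\ge0$, Proposition \ref{flags} shows that $H^0(\cS,\Theta')$ is
spanned by the sections $\theta(T,\,\cdot\,)$. By (\ref{matrix}), the nonzero
ones are the determinants of the $n\times n$ matrices with entries
$\phi(s_i,s'_j)\in H^0(L)$. At a point $x\in X$ such a matrix factors through
the fibre of $E_1$. So its rank is at most $r=n-m$.
\end{proof}

\end{document}
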